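\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mU}{\mathfrak{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ext}{Ext}
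\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\N}{N}

\begin{document}
\title{Integral Diophantine approximation on character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well integral points on the $\SL_2$-character variety of a surface
of any genus approximate each other at the finite places. Near a nondegenerate
point, every $p$-adic approximation constant is infinite, and the good
approximations at all finite places together lie on finitely many toroidal
curves. We also prove Vojta's inequality for greatest common divisors along
every subvariety of less than half the dimension. The results are
unconditional. They rest on an analog of Dirichlet's approximation theorem for
representations of surface groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two different integer solutions of a system of equations can be congruent
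modulo a large number only if one of them is large. On many varieties, one
expects more: a modulus that is a fixed power of the height should occur only
for a geometric reason. This article confirms that expectation for a family of
log Calabi--Yau varieties of unbounded dimension, which includes the Markov
surface.

\subsection{Approximation at finite places}
McKinnon~\cite{McK} conjectured that the best rational approximations to a
rational point lie on a rational curve; see also his work with
Roth~\cite{MR}. For split surfaces, Lehmann, McKinnon, and
Satriano~\cite{LMS} deduce this from Vojta's conjecture. Huang and
Wilsch~\cite[Conj.~4.8]{HW} proposed a version for integral points on weakly
log Fano varieties at an archimedean place. There, the relevant rational curves
are \emph{log rational} or \emph{toroidal}: their normalizations have at most
one, respectively exactly two, geometric points at infinity. They also ask how
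well integral points approximate an integral point at finite places, and leave
this problem open~\cite[\S\,3.4]{HW}.

Let $k$ be $\QQ$ or an imaginary quadratic field, with ring of integers $\fo$.
Let $U\subseteq\dA^N_k$ be a closed subvariety, and put
$\mU(\fo)=U(k)\cap\fo^N$. For distinct $x,y\in\mU(\fo)$, let
$\fq(x,y)\subseteq\fo$ be the ideal generated by the coordinates of $y-x$. If
$d_v(x,y)$ denotes the $v$-adic maximum norm of $y-x$, then
\[
 \prod_{v\nmid\infty}d_v(x,y)=\N\fq(x,y)^{-1}.
\]
Let $H_L$ be the height attached to an ample line bundle $L$ on a projective
compactification of $U$. For $W\subseteq\mU(\fo)$, put
\[
 \alpha_v(x,W;L)=\liminf_{y\in W}\frac{\log H_L(y)}{-\log d_v(x,y)},\qquad
 \alpha_\fin(x,W;L)=\liminf_{y\in W}\frac{\log H_L(y)}{\log\N\fq(x,y)}.
\]
Here $y$ leaves every finite set, and the value is $\infty$ if $W$ is finite. A
quotient with denominator zero is read as $\infty$. The first number is the
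constant of~\cite[Def.~3.1]{HW}. The second takes all finite places into
account. We omit $W$ if $W=\mU(\fo)$.

On a smooth log Calabi--Yau variety, Vojta's conjecture predicts that the points
with $\N\fq(x,y)\ge H_L(y)^\varepsilon$ are not Zariski dense
(see Silverman~\cite{Sil}). For tori, this is a theorem of Corvaja and
Zannier~\cite{CZ}, which extends their work with Bugeaud~\cite{BCZ} and was
generalized by Levin~\cite{Lev}. Their proofs rely on the group structure.

\subsection{Character varieties}
Let $\Sigma$ be a compact, connected, oriented surface of genus $g$ with $n$
boundary components, and assume that $d=3g-3+n\ge1$. Fix $\kappa\in\fo^n$. From
now on, $U$ is the variety of characters of representations
$\pi_1\Sigma\to\SL_2(\CC)$ with boundary traces $\kappa$. We embed it by the
trace coordinates of Section~\ref{sec:traces}, so that $\mU(\fo)$ is the set of
characters with values in $\fo$. For $y\in U(\CC)$, let $H(y)$ be the largest of
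$\mathrm e$ and the absolute values of the coordinates of $y$, and let
$h(y)=\log H(y)\ge1$.

The variety $U$ is geometrically irreducible of dimension $2d$
(see~\cite{Wh1} for $n\ge1$ and~\cite{RBC} for $n=0$). Whang proved that it is
log Calabi--Yau if $n\ge1$~\cite{Wh1}, and he described its integral points up
to the action of the mapping class group~\cite{Wh2}. Potential density of
integral points on character varieties is proved in~\cite{OAI}.

A \emph{pants decomposition} is a system $\cP=\{c_1,\dots,c_d\}$ of disjoint
simple closed curves that cut $\Sigma$ into three-holed spheres.

\begin{definition}
A point $x\in U(\CC)$ is \emph{$\cP$-regular} if $\tr_c(x)\ne\pm2$ for all
$c\in\cP$ and $x$ restricts to an irreducible character on each pair of pants.
It is \emph{nondegenerate} if it is $\cP$-regular for every $\cP$.
\end{definition}

The holonomy of a hyperbolic structure is nondegenerate. For instance, every
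torsion-free subgroup of finite index in $\SL_2(\ZZ)$ whose modular curve has
$d\ge1$ gives a nondegenerate integral point. By~\cite{Wh2}, a point is
degenerate exactly when it lies on the image of a nonconstant morphism
$\dA^1_\CC\to U_\CC$, except in the case $(g,n,\kappa)=(1,1,2)$ of the Cayley
cubic.

\begin{theorem}\label{thm:main}
Let $x\in\mU(\fo)$ be nondegenerate, and let $\varepsilon>0$.
\begin{enumerate}
\item There are finitely many toroidal curves through $x$ that contain all but
finitely many of the points $y\in\mU(\fo)\setminus\{x\}$ with
\[
 \N\fq(x,y)\ge H(y)^\varepsilon.
\]
\item For every finite place $v$, only finitely many $y\in\mU(\fo)$ satisfy
$d_v(x,y)\le H(y)^{-\varepsilon}$.
\end{enumerate}
\end{theorem}

The principle of McKinnon and of Huang and Wilsch therefore holds at the finite
places for these points, in every dimension.

\begin{corollary}\label{cor:alpha}
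Let $x\in\mU(\fo)$, and let $L$ be ample on a compactification of $U$.
\begin{enumerate}
\item If $x$ is nondegenerate, then $\alpha_v(x;L)=\infty$ for every finite
place $v$. If moreover $\alpha_\fin(x;L)$ is finite, then it is attained on a
toroidal curve through $x$.
\item If $x$ is nondegenerate and $\tr_c(x)\notin[-2,2]$ for a curve $c$ of some
pants decomposition, then $\alpha_\fin(x;L)$ is finite.
\item If $\dim U=2$, then for arbitrary $x$, each of the constants
$\alpha_v(x;L)$ and $\alpha_\fin(x;L)$ is either infinite or attained on a log
rational or toroidal curve.
\end{enumerate}
\end{corollary}

\subsection{Congruences and greatest common divisors}
Theorem~\ref{thm:main} is deduced from a statement that is uniform in both
points and does not assume nondegeneracy. We write $|c|$ for the word length of
a closed curve $c$ with respect to fixed generators of $\pi_1\Sigma$.

\begin{theorem}\label{thm:cong}
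There is a constant $B=B(\Sigma,\kappa)$ with the following property. If
$x,y\in\mU(\fo)$ are distinct, $h(x)\le h(y)$, and
\[
 \log\N\fq(x,y)\ge B\sqrt{h(x)h(y)},
\]
then there is a pants decomposition $\cP$ such that, for all $c\in\cP$,
\[
 \tr_c(y)=\tr_c(x)\qquad\text{and}\qquad |c|\le\frac{B\,h(y)}{\log\N\fq(x,y)}.
\]
\end{theorem}

The method also applies to targets of positive dimension. It gives the bound for
greatest common divisors that Vojta's conjecture predicts on log Calabi--Yau
varieties.

\begin{theorem}\label{thm:gcd}
Let $f_1,\dots,f_m$ be polynomials over $\fo$ whose common zero locus on $U$ has
dimension less than $\frac12\dim U$. For every $\varepsilon>0$, there is a
proper closed subset $Y\subsetneq U$ such that, for all
$y\in\mU(\fo)\setminus Y$, the ideal $(f_1(y),\dots,f_m(y))$ is nonzero and has
norm at most $H(y)^\varepsilon$.
\end{theorem}

If $\dim U=2$, this covers every subscheme of codimension two. We know of no
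earlier proof of this inequality, even for the Markov surface. The closest
result known to us there is the theorem of Corvaja and Zannier~\cite{CZM} on the
greatest prime factor of Markov pairs.

Some cases remain open. For $d\ge2$, we do not treat zero loci of dimension
between $d$ and $2d-2$, and near a degenerate point we only confine the good
approximations to finitely many fibers of pants decompositions. Our arguments
use that $k$ has a single archimedean place. They do not bear on the archimedean
conjecture of~\cite{HW}.

\subsection{Structure of the article}
Section~\ref{sec:char} collects facts about traces and parametrizes the fibers
of a pants decomposition by tori. The main step is the Dirichlet principle of
Section~\ref{sec:dirichlet}. It finds, for each point $y$, a pants decomposition
in a fixed finite list whose traces at $y$ are at most $H(y)^\varepsilon$. As in
Runge's method, we then use that a small integer with a large divisor is zero.
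This gives Theorems~\ref{thm:cong} and~\ref{thm:main} in
Section~\ref{sec:approx} and Theorem~\ref{thm:gcd} in Section~\ref{sec:gcd}.
Section~\ref{sec:markov} treats the Markov surface as an example.

\subsection{Notation and conventions}
We fix an embedding $k\subset\CC$ and write $|\cdot|$ for the usual complex
modulus. A nonzero element $a$ of an ideal $\fq\subseteq\fo$ satisfies
\begin{equation}\label{eq:liouville}
 |a|^2\ge\N\fq.
\end{equation}
The $v$-adic absolute values are normalized so that the product formula holds.
Implied constants may always depend on $\Sigma$, $\kappa$, and the generators of
$\pi_1\Sigma$. By functoriality of heights, $\log H_L(y)\asymp h(y)$ for all but
finitely many $y\in\mU(\fo)$, with constants that also depend on $L$.

\section{Character varieties and their fibers}\label{sec:char}

\subsection{Trace coordinates}\label{sec:traces}
Fix generators $\gamma_1,\dots,\gamma_r$ of $\pi_1\Sigma$. For a subset
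$I=\{i_1<\dots<i_s\}$ of $\{1,\dots,r\}$, put
$\gamma_I=\gamma_{i_1}\cdots\gamma_{i_s}$. The functions $z_I=\tr_{\gamma_I}$
with $I\ne\emptyset$ embed $U$ as a closed subvariety of affine
space~\cite{CS}. The first lemma is a quantitative form of a theorem of
Horowitz~\cite{Hor}.

\begin{lemma}\label{lem:trace}
Let $c$ be a noncontractible closed curve. Then $\tr_c$ is an integer polynomial
in the $z_I$ of degree $O(|c|)$, and $|\tr_c(x)|\le\exp O(|c|\,h(x))$ for all
$x\in U(\CC)$.
\end{lemma}
\begin{proof}
Matrices $A,A'\in\SL_2$ satisfy $A^{-1}=\tr A-A$, $A^2=(\tr A)A-1$, and
\[
 A'A=-AA'+(\tr A)A'+(\tr A')A+\tr AA'-\tr A\tr A'.
\]
Hence there are polynomials $P^{\pm}_{i,I,J}\in\ZZ[z]$ such that
$\rho(\gamma_i^{\pm1}\gamma_I)=\sum_JP^\pm_{i,I,J}\,\rho(\gamma_J)$ for every
representation $\rho$. Apply this once for each letter of a shortest word for
$c$, and take the trace. The result has degree $O(|c|)$, and the absolute values
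of its coefficients have sum at most $\exp O(|c|)$.
\end{proof}

The next lemma uses minimal vectors in the sense of Kempf and Ness~\cite{KN}.

\begin{lemma}\label{lem:rep}
Every $y\in U(\CC)$ is the character of a representation $\rho$ with
$\|\rho(\gamma_i)\|\ll H(y)$ for all $i$.
\end{lemma}
\begin{proof}
The representations with character $y$ form a closed set that is stable under
conjugation. Choose one for which the tuple $A=(A_i)=(\rho(\gamma_i))$ minimizes
$\|A\|^2=\sum\tr A_iA_i^*$. Differentiating along conjugation by Hermitian
matrices gives $\sum[A_i,A_i^*]=0$. This equation defines a closed cone in the
space of all $r$-tuples of $2\times2$ matrices.

The function
\[
 \Phi(A)=\max_{i,j}\bigl\{|\tr A_i|,\ |\det A_i|^{1/2},\ |\tr A_iA_j|^{1/2}\bigr\}
\]
is continuous and homogeneous of degree one. If $\Phi(A)=0$, then all $A_i$ are
strictly upper triangular in a suitable orthonormal basis, and
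$\sum[A_i,A_i^*]=\diag(\|A\|^2,-\|A\|^2)$. So $\Phi$ vanishes on the cone only
at the origin. By compactness, $\|A\|\ll\Phi(A)$ on the cone, and
$\Phi(A)\ll H(y)$ for our tuple.
\end{proof}

\subsection{Twisting along a pants decomposition}
Let $\cP=\{c_1,\dots,c_d\}$ be a pants decomposition. Put $e_j=1$ if $c_j$ has
the same pair of pants on both sides, and $e_j=2$ otherwise. A \emph{dual} of
$c_j$ is a simple closed curve $c_j'$ that is disjoint from the other $c_i$ and
has geometric intersection number $e_j$ with $c_j$. A \emph{marking} is a pants
decomposition together with a dual of each of its curves. For $x\in U(\CC)$, put
\[
 F_\cP(x)=\{y\in U:\tr_c(y)=\tr_c(x)\text{ for all }c\in\cP\}.
\]

We use the theorem of Fricke and Vogt (see~\cite{Gol}). It says that the
characters of a pair of pants correspond bijectively to their triples
$(t_1,t_2,t_3)\in\CC^3$ of boundary traces, and that a character is irreducible
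if and only if
\[
 \Delta(t_1,t_2,t_3)=t_1^2+t_2^2+t_3^2-t_1t_2t_3-4\ne0.
\]
The following description of the fibers is well known; compare~\cite{Wh2}. We
prove it in the form that we need.

\begin{lemma}\label{lem:fiber}
Fix a marking, let $x$ be $\cP$-regular, and let $F=F_\cP(x)$. There are a
surjective morphism $\phi\colon\Gm^d\to F$ and a morphism
$\psi\colon F\to\Gm^d$ such that
\[
 \phi(1)=x\qquad\text{and}\qquad\psi(\phi(u))=(u_1^{e_1},\dots,u_d^{e_d}).
\]
Each $\tr_{c_j'}\circ\,\phi$ is a nonconstant Laurent polynomial in $u_j$ alone.
If $x$ is algebraic, then $\phi$ and $\psi$ can be defined over a number field.
\end{lemma}
\begin{proof}
Choose an $\SL_2$-local system with character $x$, defined over $\overline\QQ$
if $x$ is algebraic. In a suitable basis, its monodromy along $c_j$ is
$E(\lambda_j)$, where $E(u)=\diag(u,u^{-1})$ and $\lambda_j\ne\pm1$. Cut along
each $c_j$, reglue by $E(u_j)$, and let $\phi(u)$ be the character of the
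result. The holonomy along a loop acquires a factor $E(u_j)^{\pm1}$ at each
crossing with $c_j$. Thus $\phi$ is a morphism to $F$ with $\phi(1)=x$.

Consider any local system whose character lies in $F$. On each pair of pants, it
has the same irreducible character as the chosen one, so the two are isomorphic
there. The gluings along $c_j$ then differ by an element of $\SL_2$ that
commutes with $E(\lambda_j)$, that is, by some $E(u_j)$. Hence $\phi$ is
surjective.

Now fix $j$ and drop it from the notation. Suppose that $e=1$. Let $b$ be the
holonomy of $c'$, based at its intersection with $c$. The holonomy group of the
adjacent pair of pants is generated by $E(\lambda)$ and its conjugate by
$b^{\pm1}$. It is irreducible, so $b_{11}b_{22}\ne0$. At $\phi(u)$, the loops
$c'$ and $c'c$ have the traces
\[
 b_{11}u+b_{22}u^{-1}\qquad\text{and}\qquad
 \lambda b_{11}u+\lambda^{-1}b_{22}u^{-1}.
\]

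Suppose that $e=2$. Close up the two arcs of $c'$ with an arc of $c$. This
writes $c'$ as a product of two loops, one in each adjacent pair of pants. Let
$a$ and $b$ be their holonomies. Each of them generates an irreducible group
together with $E(\lambda)$, so $a_{12}a_{21}b_{12}b_{21}\ne0$. At $\phi(u)$, the
matrix $b$ is replaced by $b_u=E(u)bE(u)^{-1}$, and we obtain two trace
functions
\begin{align*}
 \tr(ab_u)&=(a_{11}b_{11}+a_{21}b_{12}u^2)+(a_{22}b_{22}+a_{12}b_{21}u^{-2}),\\
 \tr(aE(\lambda)b_u)&=\lambda(a_{11}b_{11}+a_{21}b_{12}u^2)
   +\lambda^{-1}(a_{22}b_{22}+a_{12}b_{21}u^{-2}).
\end{align*}

In both cases, $\tr_{c'}\circ\,\phi$ has the stated form. Since
$\lambda\ne\lambda^{-1}$, each of $u^{e}$ and $u^{-e}$ is a linear combination
of $1$ and the two trace functions. As $\phi$ is surjective, these two
combinations are mutually inverse regular functions on $F$. We take the first as
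the $j$-th coordinate of $\psi$.
\end{proof}

\begin{corollary}\label{cor:indep}
The $2d$ trace functions of a marking are algebraically independent on $U$.
\end{corollary}
\begin{proof}
If $\Sigma$ is a one-holed torus, then $c_1$ and $c_1'$ freely generate
$\pi_1\Sigma$. In the traces of $c_1$, $c_1'$, and $c_1c_1'$, the variety $U$ is
the surface $\Delta=\kappa-2$, and the claim is clear.

Otherwise, prescribe traces $t\in\CC^d$ on $\cP$. For each pair of pants, some
$t_j$ occurs exactly once among its boundary traces, so $\Delta$ is a nonzero
polynomial in $t$. For general $t$, we thus have irreducible local systems on
all pairs of pants. They can be glued because $t_j\ne\pm2$. This gives a
$\cP$-regular point with traces $t$. By Lemma~\ref{lem:fiber}, the image of its
fiber under $(\tr_{c_1'},\dots,\tr_{c_d'})$ is dense in $\dA^d$.
\end{proof}

\section{A Dirichlet principle for representations}\label{sec:dirichlet}
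Given real numbers $\xi_1,\xi_2$ of size at most $T$, Dirichlet's theorem
provides a nonzero integer vector $(p,q)$ of size at most $Q$ with
$|p\xi_1+q\xi_2|\ll T/Q$. In the following analog, simple closed curves take the
place of integer vectors, and logarithms of traces take the place of the linear
form.

\begin{proposition}[Dirichlet principle]\label{prop:dirichlet}
Let $y\in U(\CC)$ and $1\le Q\le h(y)$. There are a marking $(c_j,c_j')_j$ and
positive weights with
\[
 w(c_j)\ll1\qquad\text{and}\qquad w(c_j)\,w(c_j')\ll1
\]
such that each of the $2d$ curves $c$ of the marking satisfies
\[
 |c|\le w(c)\,Q\qquad\text{and}\qquad
 |\tr_c(y)|\le2\exp\bigl(w(c)\,h(y)/Q\bigr).
\]
\end{proposition}

For $Q=h(y)$, we get a pants decomposition with bounded traces. A bound of this
kind underlies Whang's descent~\cite{Wh2}, which also uses equivariant maps to
hyperbolic space. What we add is control of the word lengths at every scale $Q$.
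To obtain it, we add a multiple of a fixed metric to the metric pulled back from
hyperbolic space. A curve that is short for the sum is short in both senses.

\subsection{Short markings}
Let $c$ be a class of simple closed curves on a Riemann surface. Its
\emph{extremal length} $\Ext(c)$ is the supremum of
$\ell_\sigma(c)^2/\area(\sigma)$ over all conformal metrics $\sigma$, where
$\ell_\sigma(c)$ is the infimum of the lengths in the class. We need the
following standard fact.

\begin{lemma}[Bers, Maskit, Minsky]\label{lem:bers}
Every closed Riemann surface of genus at least two has a marking such that each
pants curve $c$ has bounded hyperbolic length and satisfies $\Ext(c)\ll1$ and
$\Ext(c)\Ext(c')\ll1$. The bounds depend only on the genus.
\end{lemma}
\begin{proof}
Bers' theorem gives a pants decomposition whose hyperbolic lengths $\ell(c)$ are
bounded~\cite[Ch.~5]{Bus}. Maskit's inequality
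$\Ext(c)\le\frac12\ell(c)\mathrm e^{\ell(c)/2}$ gives
$\Ext(c)\ll\ell(c)$~\cite{Mas}.

Form $c'$ from arcs of $c$ and the shortest essential arcs from $c$ to $c$ in
the adjacent pairs of pants. This curve has bounded length outside the collar of
$c$, and it crosses that collar at most twice, with bounded twisting. By
Minsky's estimate~\cite[Thm.~4.2]{Min}, the extremal length of a simple closed
curve is comparable to the largest of the following quantities: the squares of
its lengths in the thick pieces, and the numbers $i^2(m+t^2/m)$, one for each
thin collar of modulus $m$ that it crosses $i$ times with twisting $t$. The
collar of $c$ has modulus $m\asymp1/\ell(c)$. Hence $\Ext(c')\ll1/\ell(c)$.
\end{proof}

\subsection{Proof of the Dirichlet principle}
\begin{proof}[Proof of Proposition~\ref{prop:dirichlet}]
Put $T=h(y)$, and choose $\rho$ as in Lemma~\ref{lem:rep}. The group
$\SL_2(\CC)$ acts on hyperbolic space $\HH^3$. If $o$ is the fixed point of
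$\mathrm{SU}_2$, then $A$ moves $o$ by $2\log\|A\|$, where $\|A\|$ is the
operator norm. In particular,
\begin{equation}\label{eq:displace}
 |\tr A|\le2\mathrm e^{\ell/2}\quad
 \text{if $A$ moves some point of $\HH^3$ by at most $\ell$.}
\end{equation}

\emph{Step 1: an equivariant map.}
Fix a smooth triangulation of $\Sigma$. For each boundary component, fix a lift
to the universal cover $\widetilde\Sigma$ and a generator $\delta$ of its
stabilizer. The matrix $\rho(\delta)$ is unitarily conjugate to an upper
triangular matrix. Its diagonal entries are bounded in terms of $\kappa$, and its
remaining entry $b$ satisfies $|b|\le\exp O(T)$. Conjugating further by a
diagonal matrix of norm $\max(1,|b|)^{1/2}$ makes all entries bounded. So there
is a point $p_\delta$ at distance $O(T)$ from $o$ that $\rho(\delta)$ moves by
$O(1)$.

Define a $\rho$-equivariant map $f\colon\widetilde\Sigma\to\HH^3$ as follows.
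Send a fixed lift of each interior vertex to $o$. Send the vertices in one fixed
period of each chosen boundary lift to the corresponding $p_\delta$. Extend to
all vertices by equivariance. Map each edge to a geodesic at constant speed, and
extend over each triangle by geodesic coning from a chosen vertex.

All edges have images of length $O(T)$, and boundary edges have images of length
$O(1)$. The distance function of $\HH^3$ is convex, so $f$ is $O(T)$-Lipschitz
for any fixed metric on $\Sigma$. On each open triangle, $f$ is smooth, and it
is either a bijection onto an open hyperbolic triangle or has its image in a
geodesic. Hence it sweeps out an area of at most $\pi$ on each triangle.

\emph{Step 2: passing to a closed surface.}
If $n=0$, let $S=\Sigma$. Otherwise, let $S$ consist of two copies of $\Sigma$
whose corresponding boundary circles are joined by cylinders. In either case,
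$S$ is closed of genus at least two. Let $S\to\Sigma$ be the map that is the
identity on each copy and collapses each cylinder onto its boundary circle.
Composing with it, we regard $\rho$ as a representation of $\pi_1S$ and $f$ as
an equivariant map on $\widetilde S$.

By the collar lemma~\cite[Ch.~4]{Bus}, there is a $\beta>0$, depending only on
the genus of $S$, such that a simple closed geodesic of length at most $\beta$
is crossed by no pants curve of Lemma~\ref{lem:bers}. Such a geodesic is then
itself one of the pants curves.

Give each boundary circle of $\Sigma$ a metric of length one. Let $\Lambda_0$ be
a bound for the Lipschitz constant of $f$ along these circles that is
independent of $y$, and put $M=\pi(1+\Lambda_0)/\beta$. Fix a smooth metric
$\sigma_0$ on $S$ for which each cylinder is the product of its circle with an
interval of length $3M$. Fix a smooth function $\theta\colon S\to[0,1]$ that is
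supported in the cylinders and equals $1$ on their middle thirds. None of these
choices depends on $y$ or $Q$.

Let $\Lambda\ll T$ be a Lipschitz constant of $f$ for $\sigma_0$. Outside a
fixed finite graph in $S$, the map $f$ is smooth, and the hyperbolic metric
pulls back to a smooth semidefinite form $G\le\Lambda^2\sigma_0$ of total area
$O(1)$. On the cylinders, $G\le\Lambda_0^2\sigma_0$.

\emph{Step 3: the mixed metric.}
Let $\chi\colon S\to[0,1]$ be a smooth function that equals $1$ near the graph
and whose support has $\sigma_0$-area at most $T^{-2}$. Put $\eta=T/Q^2$ and
\[
 \sigma=(1-\chi)G+(\chi\Lambda^2+\eta^2+\theta)\,\sigma_0.
\]
This is a smooth Riemannian metric. It satisfies $\sigma\ge\eta^2\sigma_0$
everywhere, $\sigma\ge G$ off the graph, and $\sigma\ge\Lambda^2\sigma_0$ near
the graph. By the last two inequalities, $f$ does not increase
$\sigma$-lengths.

We bound the area of $\sigma$. On the support of $\chi$, we have
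$\sigma\ll T^2\sigma_0$, so this set contributes $O(1)$. The rest of the
cylinders contributes $O(1+\eta^2)$. Elsewhere, $\sigma=G+\eta^2\sigma_0$. If
$s_1,s_2\le\Lambda$ are the singular values of $\mathrm df$, then the area
density of $\sigma$ with respect to $\sigma_0$ is
\[
 \sqrt{(s_1^2+\eta^2)(s_2^2+\eta^2)}\le s_1s_2+2\Lambda\eta+\eta^2,
\]
and the integral of $s_1s_2$ is $O(1)$. Since $1\le Q\le T$, we obtain
\begin{equation}\label{eq:area}
 \area(\sigma)\ll1+T\eta+\eta^2\ll T^2/Q^2.
\end{equation}

\emph{Step 4: the marking.}
Give $S$ the conformal structure of $\sigma$, and apply Lemma~\ref{lem:bers}. On
the middle third of a cylinder, the function $\omega=\chi\Lambda^2+\eta^2+\theta$
is at least $1$, so
\[
 \omega\sigma_0\le\sigma\le(1+\Lambda_0^2)\,\omega\sigma_0.
\]
This annulus has modulus $M$ for $\omega\sigma_0$, hence modulus at least
$M/(1+\Lambda_0)=\pi/\beta$ for $\sigma$. By the Schwarz lemma, its core is
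homotopic to a geodesic of hyperbolic length at most $\beta$. Thus all boundary
curves of $\Sigma$ occur among the pants curves of $S$. After an isotopy, the
marking of $S$ restricts to a marking of the first copy of $\Sigma$.

Let $c$ be a curve of this marking. By~\eqref{eq:area} and the definition of
extremal length, its class contains a loop of $\sigma$-length
$O(\Ext(c)^{1/2}\,T/Q)$. Since $\sigma\ge\eta^2\sigma_0$, the same loop has
$\sigma_0$-length $O(\Ext(c)^{1/2}\,Q)$. The word length of a noncontractible
loop is at most a constant times its $\sigma_0$-length, and $S\to\Sigma$
increases word lengths by a bounded factor. So $|c|\ll\Ext(c)^{1/2}\,Q$. The
image under $f$ of a lift of the loop joins a point to its translate by a
conjugate of $\rho(c)$. So~\eqref{eq:displace} gives
\[
 |\tr_c(y)|\le2\exp O(\Ext(c)^{1/2}\,T/Q).
\]
We take for $w(c)$ a sufficiently large constant multiple of $\Ext(c)^{1/2}$.
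\end{proof}

\section{Approximation constants}\label{sec:approx}
We first show that good approximations lie in finitely many fibers, and then
study each fiber.

\subsection{Reduction to finitely many fibers}
\begin{proof}[Proof of Theorem~\ref{thm:cong}]
By Proposition~\ref{prop:dirichlet} and Lemma~\ref{lem:trace}, there is a
constant $B_0\ge1$ with the following property. For each $Q\in[1,h(y)]$, there
is a pants decomposition whose curves satisfy
\[
 |c|\le B_0Q,\qquad |\tr_c(y)|\le2\mathrm e^{B_0h(y)/Q},\qquad
 |\tr_c(x)|\le\mathrm e^{B_0Qh(x)}.
\]
Put $B=8B_0^2$, $q=\log\N\fq(x,y)$, and $Q=8B_0h(y)/q$. Applying
\eqref{eq:liouville} to a nonzero coordinate of $y-x$ gives $q\le4h(y)$, so
$Q\ge1$. The hypothesis gives $q\ge B\ge8B_0$, so $Q\le h(y)$.

For this choice of $Q$, we have $|c|\le Bh(y)/q$ and $B_0h(y)/Q=q/8$. Moreover,
\[
 B_0Qh(x)=\frac{B\,h(x)h(y)}{q}\le\frac qB\le\frac q8.
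\]
The difference $\tr_c(y)-\tr_c(x)$ therefore has modulus at most
$3\mathrm e^{q/8}<\mathrm e^{q/2}$. It lies in $\fq(x,y)$ by
Lemma~\ref{lem:trace}, so it vanishes by~\eqref{eq:liouville}.
\end{proof}

\begin{corollary}\label{cor:fibers}
Let $x\in\mU(\fo)$ and $\varepsilon>0$. All but finitely many
$y\in\mU(\fo)\setminus\{x\}$ with $\N\fq(x,y)\ge H(y)^\varepsilon$ lie in the
union of finitely many fibers $F_\cP(x)$.
\end{corollary}
\begin{proof}
If $h(y)$ is large, then Theorem~\ref{thm:cong} applies and gives
$|c|\le B/\varepsilon$. Only finitely many classes of curves satisfy this bound.
\end{proof}

\subsection{Approximation within a fiber}
Let $K$ be a number field with multiplicative height $H_K$, and let
$\Gamma\subset K^\times$ be a finitely generated group. We use two known
results. The first is a consequence of Roth's theorem over number
fields~\cite[Ch.~7, \S\,1]{Lang}. The second is due to Corvaja and
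Zannier~\cite[Prop.~2]{CZ}.

\begin{theorem}\label{thm:units}
Let $\delta>0$.
\begin{enumerate}
\item For each place $w$ of $K$, we have
$|u-1|_w\gg_{\Gamma,w,\delta}H_K(u)^{-\delta}$ for all
$u\in\Gamma\setminus\{1\}$.
\item The pairs $(u,u')\in\Gamma^2$ with
\[
 \prod_{w\nmid\infty}\min\bigl(1,\max(|u-1|_w,|u'-1|_w)\bigr)
 <\max\bigl(H_K(u),H_K(u')\bigr)^{-\delta}
\]
lie in finitely many translates of proper subtori of $\Gm^2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $y\in\mU(\fo)\setminus\{x\}$ \emph{good} if
$\N\fq(x,y)\ge H(y)^\varepsilon$. The points $y\ne x$ in (ii) are good. By
Corollary~\ref{cor:fibers}, it suffices to treat the good points in a single
fiber $F=F_\cP(x)$. Implied constants may now depend on $x$, $F$, and
$\varepsilon$.

Let $\phi$ and $\psi$ be as in Lemma~\ref{lem:fiber}, defined over a number
field $K\supseteq k$. The functions $\psi_j^{\pm1}$ are given by polynomials
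over $K$ in the $z_I$. Let $D\in\ZZ_{>0}$ be a common denominator of their
coefficients. For integral points $y\ne x$ of $F$, the values $\psi_j(y)$ lie in
the finitely generated group $\Gamma=\fo_K[1/D]^\times$. Since $\psi_j(x)=1$,
they satisfy
\begin{equation}\label{eq:units}
 D\,(\psi_j(y)-1)\in\fq(x,y)\fo_K\qquad\text{and}\qquad
 \log H_K(\psi_j(y))\ll h(y).
\end{equation}
As $\psi\circ\phi$ is an isogeny and $\phi$ is surjective, the morphism $\phi$
is finite and $\psi$ has finite fibers.

We prove (ii). Apart from finitely many $y$, some $\psi_j(y)$ differs from $1$.
Choose a place $w\mid v$. By~\eqref{eq:units} and Theorem~\ref{thm:units}(i)
with sufficiently small $\delta$,
\[
 d_v(x,y)\gg_v|\psi_j(y)-1|_w\gg_v H(y)^{-\varepsilon/2}.
\]
Together with $d_v(x,y)\le H(y)^{-\varepsilon}$, this bounds $H(y)$.

We prove (i). Let $i\ne j$ and $(u,u')=(\psi_i(y),\psi_j(y))$ for a good point
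$y$. By~\eqref{eq:units}, the product in Theorem~\ref{thm:units}(ii) is
$O(H(y)^{-\varepsilon})$. The inequality there thus holds for a fixed $\delta>0$
as soon as $H(y)$ is large. Hence these pairs lie in finitely many translates of
proper subtori of $\Gm^2$.

A subtorus of $\Gm^d$ of dimension at least two surjects onto some pair of
coordinates. Intersecting the conditions for all pairs, we find that the points
$\psi(y)$ lie in finitely many translates of subtori of dimension at most one.
This is trivially true if $d=1$. The preimage of such a translate under the
isogeny $\psi\circ\phi$ is a finite union of translates of subtori of the same
dimension. So all but finitely many good points of $F$ lie on finitely many
curves $C=\phi(a\,T_0)$, where $T_0\cong\Gm$ is a subtorus.

Discard the curves that contain only finitely many good points, and let $C$ be
one of the others. Since $\phi$ is finite, $C$ is closed in $U$, and it is a
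rational curve with at most two points at infinity. Some $\psi_j$ is a
nonconstant unit on $C$, so there are exactly two. As $C$ has infinitely many
$k$-points, it is defined over $k$ and birational to $\PP^1_k$. It is therefore
toroidal.

Finally, suppose that $x\notin C$. Then some polynomial $P$ over $\fo$ vanishes
on $C$ but not at $x$. For every integral point $y$ of $C$, the ideal $\fq(x,y)$
contains $P(x)-P(y)=P(x)$, so its norm is bounded. This leaves only finitely
many good points on $C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
Suppose that $\alpha_v(x;L)$ or $\alpha_\fin(x;L)$ is finite, and choose a
sequence of distinct points that realizes the lower limit. Since
$\log H_L\asymp h$, almost all of its terms satisfy
$d_v(x,y)\le H(y)^{-\varepsilon}$, respectively
$\N\fq(x,y)\ge H(y)^\varepsilon$, for some $\varepsilon>0$.

If $x$ is nondegenerate, then Theorem~\ref{thm:main} excludes the first case. In
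the second case, it places a subsequence on one toroidal curve through $x$. This
proves (i). If $\dim U=2$, then the fibers in Corollary~\ref{cor:fibers} are
curves by Corollary~\ref{cor:indep}. So a subsequence lies on one irreducible
curve, which is log rational or toroidal by Siegel's theorem. This proves (iii).

For (ii), let $c=c_1$ belong to $\cP$, and use the notation of
Lemma~\ref{lem:fiber} with $\lambda=\lambda_1$. We may assume that
$|\lambda|>1$. The points $y_m=\phi(\lambda^m,1,\dots,1)$ are the images of $x$
under powers of the Dehn twist along $c$, so they are integral. They are
distinct because their images under $\psi$ are. Their coordinates are Laurent
polynomials in $\lambda^m$. Hence $h(y_m)\ll m$, and $\lambda^m-1$ divides
$D'\fq(x,y_m)\fo_K$ for a fixed number field $K$ and a fixed integer $D'\ge1$.
The element
\[
 (\lambda^m-1)(\lambda^{-m}-1)=2-\lambda^m-\lambda^{-m}
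\]
of $\fo$ has modulus $\gg|\lambda|^m$, and its two factors differ by a unit.
Thus $\log\N\fq(x,y_m)\gg m$ for large $m$, and $\alpha_\fin(x;L)$ is finite.
\end{proof}

\section{Vojta's inequality}\label{sec:gcd}
For a target of positive dimension, we use all $2d$ curves of the marking. The
bound on $w(c_j)w(c_j')$ guarantees enough small monomials in their traces to
build an auxiliary function.

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
Let $J\subseteq k[z]$ be generated by $f_1,\dots,f_m$ and the ideal of $U$. Its
zero locus has dimension at most $d-1$. So for $s\ge1$, the polynomials of
degree at most $s$ span a subspace of dimension $O_J(s^{d-1})$ in $k[z]/J$.

Put $\delta=\min(1,\varepsilon/(16d))$, and let $Q\ge1$ be a large number that
depends only on $J$ and $\delta$. Let $y\in\mU(\fo)$ satisfy $h(y)\ge Q^2$. Take
a marking and weights as in Proposition~\ref{prop:dirichlet}, and consider the
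monomials
\begin{equation}\label{eq:monomials}
 \prod_c\tr_c^{\,a_c},\qquad 0\le a_c\le\frac{\delta Q}{w(c)},
\end{equation}
where $c$ runs over the $2d$ curves of the marking. Their number is at least
\[
 \prod_c\frac{\delta Q}{w(c)}\gg\delta^{2d}Q^{2d}.
\]
By Lemma~\ref{lem:trace}, each of them is a polynomial in the $z_I$ of degree
$\ll\sum_ca_c|c|\le2d\,Q^2$. Their images in $k[z]/J$ therefore span a space of
dimension $O_J(Q^{2d-2})$. If $Q$ is large enough, some nontrivial $k$-linear
combination $P$ of the monomials~\eqref{eq:monomials} lies in $J$. By
Corollary~\ref{cor:indep}, it does not vanish identically on $U$. After scaling,
we may assume that $P=\sum g_if_i$ on $U$ with $g_i\in\fo[z]$.

Only finitely many sets of monomials arise as $y$ varies. Indeed, $|c|\ge1$
gives $w(c)\ge1/Q$. Hence $w(c)\ll Q$ for all $2d$ curves, so $|c|\ll Q^2$ and
$a_c\le Q^2$. Choose one function $P$ for each of these sets, and let $Y$ be the
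union of their zero loci. Since $U$ is irreducible, $Y\ne U$.

We have $w(c)h(y)/Q\ge h(y)/Q^2\ge1$, and so
$|\tr_c(y)|\le\exp(2w(c)h(y)/Q)$. Each monomial~\eqref{eq:monomials} thus has
modulus at most $H(y)^{4d\delta}$ at $y$. If $y\notin Y$, then $P(y)$ is a
nonzero element of the ideal $(f_1(y),\dots,f_m(y))$. By~\eqref{eq:liouville},
the norm of this ideal is at most
\[
 |P(y)|^2\ll_{J,\varepsilon}H(y)^{8d\delta}\le H(y)^{\varepsilon/2}.
\]
This proves the claim for all $y\notin Y$ of sufficiently large height. We add
the finitely many remaining points to $Y$.
\end{proof}

\section{Example: the Markov surface}\label{sec:markov}
Let $k=\QQ$, let $\Sigma$ be a one-holed torus, and let $\kappa=-2$. Then $U$ is
the surface
\[
 t_1^2+t_2^2+t_3^2=t_1t_2t_3,
\]
whose positive integral points are the Markov triples multiplied by $3$. They
come from a hyperbolic structure on the punctured torus, so they are
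nondegenerate. Theorems~\ref{thm:main} and~\ref{thm:gcd} give the following.

\begin{corollary}\label{cor:markov}
Let $\varepsilon>0$.
\begin{enumerate}
\item Let $f_1,f_2$ be integer polynomials with finitely many common zeros on
the Markov surface. Then $\gcd(f_1(y),f_2(y))\le H(y)^\varepsilon$ for all
Markov triples $y$ outside finitely many curves.
\item Let $x$ be a Markov triple and $p$ a prime. Only finitely many Markov
triples $y$ are congruent to $x$ modulo a power of $p$ that exceeds
$H(y)^\varepsilon$.
\end{enumerate}
\end{corollary}

Congruences of the order of magnitude in Theorem~\ref{thm:cong} occur on a
Zariski dense set. In particular, the bound $H(y)^\varepsilon$ in
Theorem~\ref{thm:gcd} cannot be replaced by $\exp o(\sqrt{h(y)})$.

\begin{proposition}
Let $x=(3,3,3)$. There is a Zariski dense sequence of points $y_m\in\mU(\ZZ)$
with $\log\N\fq(x,y_m)\gg\sqrt{h(y_m)}$.
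\end{proposition}
\begin{proof}
Let $R(t)$ be the linear map $(a,b)\mapsto(b,tb-a)$. Let $\tau_1$ fix $t_1$ and
act on $(t_2,t_3)$ by $R(t_1)$. Let $\tau_2$ fix $t_2$ and act on $(t_1,t_3)$ by
$R(t_2)$. Both maps preserve $\mU(\ZZ)$. For $m\ge2$, put
$y_m=\tau_2^{2m}\tau_1^{2m}x$.

The matrix $R=R(3)$ satisfies $R^m-R^{-m}=F_{2m}(R-R^{-1})$, where $F_{2m}$ is a
Fibonacci number. So $R^{2m}\equiv1$ and $\tau_1^{2m}x\equiv x$ modulo $F_{2m}$.
The second coordinate of $\tau_1^{2m}x$ is then congruent to $3$, and the same
argument gives $y_m\equiv x$ modulo $F_{2m}$. Hence $\log\N\fq(x,y_m)\gg m$.

If $t\ge3$ and $0<a\le b$, then $(t-1)b\le tb-a\le tb$. It follows that the
coordinates of $y_m$ satisfy $\log t_2\asymp m$ and
$\log t_1\asymp\log t_3\asymp m^2$. Thus $h(y_m)\asymp m^2$. These growth rates
also show that a nonzero polynomial in $t_1$ and $t_2$ vanishes at only finitely
many $y_m$. So the sequence is Zariski dense.
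\end{proof}

\end{document}
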